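\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label={\rm(\roman*)}}
\setlist[itemize]{label=$\triangleright$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}
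\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The extremal growth of the monodromy matrix\\[2mm] for a continuous rotation angle}
\\[6mm]
{\small\textbf{Abstract:}
Pruckner and Woracek bounded the monodromy matrix of a canonical system in terms of the modulus of continuity of its rotation angle. For regularly varying data they showed that the bound is attained up to a logarithmic factor.

We determine the optimal form of these results. The constant $3$ in the bound can be replaced by $1$, and $1$ is attained precisely for affine angles with constant trace. For every non-Lipschitz modulus of continuity, the maximal growth of a trace normed system is asymptotically given by an extremal Floquet exponent of Hill equations, and a generic angle attains it along a sequence of radii. We also remove the logarithmic gap for every modulus and, for concave moduli, find the maximal number of eigenvalues with the exact constant.}
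\end{flushleft}

\section{Introduction}

The subject of this paper is an extremal problem for \emph{canonical systems}
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\quad t\in I=[0,l],
\end{equation}
where
\begin{itemize}
\item $z\in\C$ and $J:=\sm0{-1}10$,
\item $H(t)=h(t)\,\xi_{\phi(t)}\xi_{\phi(t)}^T$ with $\xi_\phi:=(\cos\phi,\sin\phi)^T$,
\item the trace $h$ is integrable and a.e.\ positive, and $L:=\int_Ih$,
\item the \emph{rotation angle} $\phi\colon I\to\R$ is measurable.
\end{itemize}
If $h=1$ we write $H=H_\phi$. For an interval $\Delta=[s,t]$ let $M_H(\Delta,z)$ be the matrix which maps $y(s)$ to $y(t)$. The \emph{monodromy matrix} is $W_H(z):=M_H(I,z)^T$. The zeroes of its entry $w_{22}$ are the eigenvalues of a selfadjoint realisation of \eqref{sys}. Using the spectral norm, we set
\[
m_H(r):=\max_{|z|\le r}\log\|W_H(z)\|,\qquad n_H(r):=\#\{x\in[-r,r]\mid w_{22}(x)=0\}.
\]
We ask how large these quantities can be when the modulus of continuity $\omega_\phi$ of $\phi$ has a given majorant.

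By a \emph{modulus} we mean a continuous, nondecreasing and subadditive function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{non-Lipschitz} if $\omega(\delta)/\delta\to\infty$ for $\delta\to0$. Set
\[
\Gamma_\omega(r):=\frac1\delta,\quad\text{where $\delta$ is the solution of }\ r\,\delta\,\omega(\delta)=1.
\]
This function increases with $r$ and with $\omega$, and $\Gamma_\omega(r)/r$ is nonincreasing. For $\omega(\delta)=\delta^\alpha$ it equals $r^{1/(1+\alpha)}$.

Improving on Romanov \cite{R}, Pruckner and Woracek \cite[Theorem~5.2]{PW} proved that for continuous nonconstant $\phi$
\begin{equation}\label{old}
m_H(r)\le3\,l\,\Gamma_{\omega_\phi}\Big(\frac Llr\Big)+{\rm O}(\log r).
\end{equation}
For regularly varying growth with index in $(\frac12,1)$ they showed sharpness up to a logarithmic factor \cite[Theorem~6.1]{PW}. Later, Langer, Reiffenstein and Woracek \cite{LRW} determined $\log|w_{22}(ir)|$ for arbitrary $H$ up to universal multiplicative constants. They showed with a Weierstra{\ss} function that the H\"older bound has the right order of magnitude. They also realised, up to constants, every regularly varying growth with index in $(\frac12,1)$ and some with index $\frac12$. See \cite{RW} for a survey.

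We obtain exact constants, and we dispense with regular variation. There are four main results.
\\[1mm]
\emph{Theorem~\ref{best}:}\
The bound \eqref{old} holds with $1$ in place of $3$. The constant $1$ is attained if and only if $\phi$ is affine and $h$ is constant. For concave non-Lipschitz majorants the best constant is $1/\sqrt2$, cf.\ Remark~\ref{opt}.
\\[1mm]
\emph{Theorem~\ref{exact}:}\
For every non-Lipschitz modulus $\omega$ we have
\[
\max_{\omega_\phi\le\omega}\ \limsup_{r\to\infty}\frac{m_{H_\phi}(r)}{l\,\Lambda_\omega(r)}=1.
\]
Here $\Lambda_\omega(r)$ is the supremum of the Floquet exponents of the equations $q''=zg'q$ with $g$ periodic, $\omega_g\le\omega$, and $|z|\le r$.
\\[1mm]
\emph{Theorem~\ref{nogap}:}\
For every modulus $\omega$ there is an angle with $\omega_\phi\le\omega$ and $m_{H_\phi}(r)\asymp\Gamma_\omega(r)$ for all large $r$.
\\[1mm]
\emph{Theorem~\ref{eig}:}\
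For every concave modulus $\omega$, the largest possible value of $n_H(r)$ is asymptotically equal to $l\,\Gamma_\omega(\frac L{2l}r)$.

\smallskip
For concave moduli which vary regularly with index $0$ or $1$ we find the asymptotics of $\Lambda_\omega$ explicitly. For $\omega(\delta)=\delta^\alpha$ with $0<\alpha<1$ we have $\Lambda_\omega(r)=K_\alpha r^{1/(1+\alpha)}$. We do not have a closed formula for $K_\alpha$, only explicit bounds; for instance $0.456<K_{1/2}\le\frac12$, where \eqref{old} gives $3$.

Sections~2 and 3 provide tools. In Section~4 we refine the generic estimate \cite[Theorem~4.1]{PW}, and in Section~5 we deduce Theorem~\ref{best}. Section~6 contains the two sharpness theorems, and Section~7 deals with eigenvalues.

\section{A superadditive lower bound}

In this section $H$ is any integrable function whose values are real nonnegative $2\times2$-matrices. For $v\in\C^2$ set $[v]:=iv^*Jv=2\Im(\bar v_1v_2)$. This form is invariant under ${\rm SL}(2,\R)$, and solutions of \eqref{sys} satisfy
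\begin{equation}\label{green}
[y]'=2\Im z\cdot y^*Hy.
\end{equation}
We call $M$ \emph{expanding} if $M=RM_H(\Delta,z)R'$ for some $H$ and $\Delta$, some $z$ with $\Im z>0$, and $R,R'\in{\rm SL}(2,\R)$. Then $[Mv]\ge[v]$ for all $v$. For products $M$ of expanding matrices set
\[
u(M):=\tfrac12\log\inf\{[Mv]\mid[v]=1\}.
\]
Such expansion coefficients are familiar from cone methods for Lyapunov exponents, cf.\ \cite{LW}. By its definition, $u$ is not affected by outer factors from ${\rm SL}(2,\R)$, and
\begin{equation}\label{super}
0\le u(M)\le\log\|M\|,\qquad u(M_2M_1)\ge u(M_2)+u(M_1).
\end{equation}
The use of $\det\int_\Delta H$ for lower bounds, as in (ii) below, goes back to \cite{LRW}.

\begin{lemma}\label{low}
Let $M,A_1,A_2$ be expanding.
\begin{enumerate}
\item $2\cosh2u(M)=\tr(\overline M^{-1}M)$. In particular, $u$ is uniformly continuous on bounded sets of expanding matrices.
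\item $u(M_H(\Delta,ir))\ge\arsinh\big(r(\det\int_\Delta H)^{1/2}\big)$ for $r>0$.
\item Let $c>0$. If $\|A_j\|\le1/c$ and $[A_jv]\ge[v]+c\|v\|^2$ for all $v$ and $j=1,2$, then $u(A_2MA_1)\ge\log\|M\|-C$, where $C$ depends only on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $M=M(z):=M_H(\Delta,z)$. Set $Q:=\int_\Delta H$. If $\det Q=0$, then $M=\sm1001+zJQ$ and $[Mv]=[v]+2\Im z\cdot v^*Qv$. In this case $u(M)=0$ and $\tr(\overline M^{-1}M)=2$, so (i) and (ii) hold.

Let $\det Q>0$. A solution with $Hy=0$ a.e.\ is constant and hence zero. Thus \eqref{green} gives
\begin{equation}\label{strict}
[M(z)v]>[v]>[M(-z)v],\quad v\ne0,\ \Im z>0.
\end{equation}
Since $\det M=1$, the form $[Mv]-\lambda[v]$ has the matrix $iJ(\overline M^{-1}M-\lambda)$, whose determinant is $-\lambda^2+\lambda\tr(\overline M^{-1}M)-1$. The form is positive definite for $\lambda=1$. Hence the determinant has roots $\lambda_0^{-1}<1<\lambda_0$, and for $\lambda=\lambda_0$ the form is nonnegative and vanishes at some $v\neq0$. By \eqref{strict} we have $[v]>0$. Therefore $e^{2u(M)}=\lambda_0$, which is (i).

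The function $F(z):=\det\frac{M(z)-M(-z)}{2z}$ is even and entire of exponential type, and $F(0)=\det Q$. By \eqref{strict} its zeroes are real. Hadamard's theorem gives $F(z)=\det Q\cdot\prod_k(1-z^2/x_k^2)$ with $x_k\in\R$. Now (ii) follows from
\[
4\sinh^2u(M(ir))=-\det\big(M(ir)-\overline{M(ir)}\big)=4r^2F(ir)\ge4r^2\det Q.
\]

For (iii) let $[v]=1$, so that $\|v\|\ge1$. We have $[A_1v+x]\ge c\|v\|^2-\frac2c\|v\|\|x\|-\|x\|^2$. Hence $[\,\cdot\,]$ is positive on a ball with centre $A_1v$ whose radius $c'$ depends only on $c$. It is also positive on the image of this ball under $M$. Vectors with positive form have no zero component, so neither row of $M$ vanishes anywhere on the ball. It follows that $\|MA_1v\|\ge c'\|M\|$, and $[A_2MA_1v]\ge c\,c'^2\|M\|^2$.
\end{proof}

\section{Auxiliary results about moduli of continuity}

We use the following standard facts, cf.\ \cite[Chapter~2]{DL}. Every modulus satisfies
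\begin{equation}\label{sub}
\tfrac12\,\omega(\delta)\min\{1,t/\delta\}\le\omega(t)\le\omega(\delta)(1+t/\delta).
\end{equation}
In particular, $\omega(\delta)/\delta$ tends to its supremum for $\delta\to0$. The least concave majorant $\omega^*$ is a modulus with $\omega^*\le2\omega$. If $\omega$ is concave, then
\begin{equation}\label{tang}
\omega(t)\le\omega(\delta)\Big(1-\tau+\tau\frac t\delta\Big),\qquad\tau=\tau(\delta):=\frac{\delta\,\omega'(\delta+)}{\omega(\delta)}\in[0,1].
\end{equation}
The first lemma is due to Korneichuk, see \cite{Ko}. The second is a discretisation going back to Oskolkov \cite{O}.

\begin{lemma}\label{korn}
Let $|g(t)-g(s)|\le2E+N|t-s|$ on an interval. Then there is a Lipschitz function $\psi$ with $|\psi'|\le N$ and $|g-\psi|\le E$. If $g$ is periodic, so is $\psi$, with the same period.
\end{lemma}

\begin{proof}
Take $\psi(t):=E+\inf_s\big(g(s)+N|t-s|\big)$.
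\end{proof}

\begin{lemma}\label{osk}
Let $\omega$ be a concave modulus. There is a sequence $\delta_0=l,\delta_1,\ldots$ with $0<\delta_{k+1}\le\delta_k/4$, infinite if $\omega$ is non-Lipschitz, such that the functions $e_k(t):=\omega(\delta_k)\min\{1,t/\delta_k\}$ satisfy
\[
\sum\nolimits_ke_k\le4\omega\ \text{ on }(0,\infty),\qquad\max\nolimits_ke_k\ge\tfrac12\omega\ \text{ on }(0,l].
\]
\end{lemma}

\begin{proof}
The functions $\omega(\delta)$ and $\delta/\omega(\delta)$ are continuous and nondecreasing. Let $\delta_{k+1}$ be the largest $\delta>0$ at which both are at most half as large as at $\delta_k$. Stop if there is no such $\delta$, which can happen only if $\omega(\delta)/\delta$ is bounded.

We have $e_k\le\omega$. The terms $e_k(t)$ with $\delta_k\ge t$ at least double with each step, and those with $\delta_k<t$ at least halve. This gives the first estimate. Let $\delta_{k+1}\le t\le\delta_k$. One of the two functions is exactly halved at $\delta_{k+1}$. If it is the first, then $e_{k+1}(t)\ge\frac12\omega(t)$, and if it is the second, then $e_k(t)\ge\frac12\omega(t)$. If the sequence stops at $\delta_k$, the latter inequality holds on all of $(0,\delta_k]$.
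\end{proof}

\noindent
Averaging over many scales allows us to remove the slowly oscillating part of a function at almost no cost in its modulus of continuity. Arguments of this kind are known from the theory of little H\"older spaces, cf.\ \cite{Ka}.

\begin{lemma}\label{split}
Let $\omega$ be a non-Lipschitz modulus and $\eta,\beta>0$. There is $N$ such that every $g\colon\R\to\R$ with $\omega_g\le\omega$ can be written as $g=\psi+f$, where $\psi$ is $N$-Lipschitz, $\|f\|_\infty\le\beta$, and $\omega_f\le(1+\eta)\omega$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{osk} to $\omega^*$, and let $g_k(t)$ be the mean of $g$ over $[t,t+\delta_k]$. Then $|g-g_k|\le\omega(\delta_k)$ and $|g_k'|\le\omega(\delta_k)/\delta_k$, whence $\omega_{g-g_k}\le\omega+2e_k$. For $\psi:=\frac1n\sum_{k=n+1}^{2n}g_k$ we obtain $\|g-\psi\|_\infty\le\omega(\delta_n)$ and $\omega_{g-\psi}\le(1+\frac{16}n)\omega$. Choose $n$ large.
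\end{proof}

\section{A generic estimate with moving parameters}

As in \cite{R,PW} we transform the system by rotations and distortions. We let them vary continuously, and we estimate only the Hermitian part of the new coefficient, i.e., we use the logarithmic norm of Dahlquist and Lozinskii. This retains a cancellation which the triangle inequality would destroy. Write $D_\eps:=\diag(\eps^{-1/2},\eps^{1/2})$.

\begin{theorem}\label{gen}
Let $\psi$ and $\log\eps$ be real and piecewise absolutely continuous on $I$. Set $\sigma:=\phi-\psi$, $\Omega:=D_\eps e^{-\psi J}$, and
\[
X:=h\binom{\eps\cos^2\sigma-\eps^{-1}\sin^2\sigma}{2\sin\sigma\cos\sigma},\qquad
Y:=\binom{(\eps^{-1}-\eps)\psi'}{\eps'/\eps}.
\]
Then, for all $z\in\C$,
\begin{multline*}
\log\|W_H(z)\|\le\frac12\int_I\|zX+Y\|\,dt+\frac{|\log\eps(0)|+|\log\eps(l)|}2\\
+\sum_{0<t<l}\log\|\Omega(t+)\Omega(t-)^{-1}\|.
\end{multline*}
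\end{theorem}

\begin{proof}
Between the jumps, $v:=\Omega y$ satisfies $v'=Bv$ with
\[
B=\begin{pmatrix}-b&\eps^{-1}(\psi'-zh\sin^2\sigma)\\ \eps(zh\cos^2\sigma-\psi')&b\end{pmatrix},\quad b:=zh\sin\sigma\cos\sigma+\frac{\eps'}{2\eps}.
\]
Note that $\|X\|=h(\eps\cos^2\sigma+\eps^{-1}\sin^2\sigma)$. The matrix $B+B^*$ has trace zero, and its second row is
\[
\big(X_1\Re z+Y_1+i\|X\|\Im z,\ \ X_2\Re z+Y_2\big).
\]
Hence its eigenvalues are $\pm\|zX+Y\|$, and $(\log\|v\|)'\le\frac12\|zX+Y\|$. The other terms account for the jumps of $\Omega$ and for the passage between $v$ and $y$ at the endpoints.
\end{proof}

\begin{remark}\label{model}
For piecewise constant $\psi$ and $\eps$ we get \cite[Theorem~4.1]{PW} with $|z|$ replaced by $|z|/2$; the jump terms are estimated in \cite[Lemma~4.6]{PW}.

We also need the Hamiltonians $H^g:=\binom1g(1,g)$, where $g$ is real and continuous. They correspond to indefinite strings, cf.\ \cite{EK}. Indeed, for $p:=y_1+gy_2$ and $q:=y_2$ the system reads as $p'=g'q$, $q'=zp$ in the sense of distributions. Let $\eps$ be constant and $\psi$ Lipschitz, and use $\Omega:=D_\eps\sm1\psi01$. With $S:=g-\psi$ this leads to $B=\sm{-zS}{(\psi'-zS^2)/\eps}{\eps z}{zS}$. As above we obtain $(\log\|\Omega y\|)'\le\mu(z,S,\psi',\eps)$, where
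\[
\mu(z,S,x,\eps):=\frac1{2\eps}\Big(|z|^2(\eps^2+S^2)^2+2x(\eps^2-S^2)\Re z+x^2\Big)^{1/2}.
\]
\end{remark}

\noindent
The next lemma exhibits the cancellation: its last term disappears in the mean if $x$ has mean zero.

\begin{lemma}\label{mean}
Let $E,N>0$, $|z|=r>0$, and $\eps:=(E^4+N^2/r^2)^{1/4}$. There is $b\in[-r,r]$ such that for all $|S|\le E$ and $|x|\le N$
\[
\mu(z,S,x,\eps)^2\le\big(\Re\sqrt{r^2E^2+irN}\,\big)^2+bx\le r^2E^2+\tfrac12rN+bx.
\]
\end{lemma}

\begin{proof}
Since $r\eps^2\ge N$, the expression $\mu^2$ is nondecreasing in $S^2$. Replacing $S^2$ by $E^2$ and $x^2$ by $N^2$ gives $\mu^2\le\frac12r^2(\eps^2+E^2)+bx$ with $b=\frac12(1-E^2/\eps^2)\Re z$. It remains to note that $r^2\eps^2=|r^2E^2+irN|$.
\end{proof}

\section{The best constant for continuous rotation angles}

\begin{theorem}\label{best}
Let $H=h\,\xi_\phi\xi_\phi^T$, where $\phi$ is continuous and not constant. Then
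\begin{equation}\label{new}
m_H(r)\le l\,\Gamma_{\omega_\phi}\Big(\frac Llr\Big)+{\rm O}(\log r).
\end{equation}
If $\phi$ is affine and $h$ is constant a.e., the quotient $m_H(r)\big/\big(l\,\Gamma_{\omega_\phi}(\frac Llr)\big)$ tends to $1$. In all other cases its limit superior is less than $1$.
\end{theorem}

\noindent
We prepare the proof with two estimates. The first is uniform in $H$.

\begin{proposition}\label{unif}
Let $\omega_\phi\le\omega$ with a concave modulus $\omega$, and set $\delta:=1/\Gamma_\omega(\frac Llr)$. If $\omega(\delta)\le1$, then
\[
m_H(r)\le\frac{1+\tau(\delta)}2\cdot l\,\Gamma_\omega\Big(\frac Llr\Big)+\log\frac2{\omega(\delta)}.
\]
\end{proposition}

\begin{proof}
By \eqref{tang}, Lemma~\ref{korn} applies to $\phi$ with $E=\frac{1-\tau}2\omega(\delta)$ and $N=\tau\omega(\delta)/\delta$. Use Theorem~\ref{gen} with the resulting $\psi$ and with $\eps:=\frac{1+\tau}2\omega(\delta)$. Since $rL\omega(\delta)=l/\delta$, the integral term is at most
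\[
\frac12\Big(rL\eps+\frac{rLE^2+lN}\eps\Big)=\frac{1+\tau}2\cdot\frac l\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{rough}
Let $\omega_\phi\le\omega$ with a non-Lipschitz modulus $\omega$. Then
\[
\limsup_{r\to\infty}\frac{m_H(r)}{l\,\Gamma_\omega(\frac Llr)}\le\frac{\sqrt3}2.
\]
If $\omega$ is concave, the right side can be replaced by $1/\sqrt2$.
\end{proposition}

\begin{proof}
Set $\delta:=1/\Gamma_\omega(\frac Llr)$, $w:=\omega(\delta)$, and $k:=\frac lLh=r\delta wh$. Suppose that $r\to\infty$ along a sequence on which $\omega(t)\le w(2E+Nt/\delta)$ for all $t$, with fixed $E,N>0$. We claim that along this sequence
\begin{equation}\label{claim}
\limsup\,\delta\,m_H(r)\le l\sqrt{E^2+N/2}.
\end{equation}
Let $\kappa>0$ and choose a step function $\tilde k\ge\kappa$ with $\|k-\tilde k\|_1\le2\kappa l$. Set $a:=(E^4+N^2/\tilde k^2)^{1/4}$. We use Theorem~\ref{gen} with $\eps:=wa$ and with $\psi$ from Lemma~\ref{korn}. The functions $S:=w^{-1}\sin\sigma$ and $x:=\delta w^{-1}\psi'$ satisfy $|S|\le E$ and $|x|\le N$.

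The jump terms do not depend on $r$, and the boundary terms are ${\rm O}(\log\frac1w)={\rm o}(\frac1\delta)$. Since $w\to0$ and $\frac12(a+E^2/a)\le a$, we have uniformly on $I$ and for $|z|=r$
\[
\tfrac\delta2\|zX+Y\|\le\mu(\tilde kz/r,S,x,a)+a\,|k-\tilde k|+{\rm o}(1).
\]
On each step of $\tilde k$ the mean of $x$ tends to zero, because $\psi$ stays bounded and $\delta/w\to0$. Lemma~\ref{mean} and the Cauchy--Schwarz inequality on each step yield
\[
\limsup\,\delta\,m_H(r)\le\int_I\sqrt{\tilde k\,(\tilde kE^2+N/2)}\,dt+2\kappa l\sqrt{E^2+N/\kappa}.
\]
Apply the Cauchy--Schwarz inequality once more and let $\kappa\to0$. As $\int_Ik=l$, this gives \eqref{claim}.

By \eqref{sub} we may always take $E=\frac12$ and $N=1$. If $\omega$ is concave, every sequence of radii has a subsequence on which $\tau(\delta)$ tends to some $\tau_0\in[0,1]$. By \eqref{tang} we may then take any $E>\frac{1-\tau_0}2$ and $N>\tau_0$. This gives the bound $\frac12\sqrt{1+\tau_0^2}\le1/\sqrt2$.
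\end{proof}

\begin{proof}[Proof of Theorem~\ref{best}]
If $\phi$ is not Lipschitz, apply Proposition~\ref{rough} with $\omega=\omega_\phi$. Otherwise let $N$ be the least Lipschitz constant of $\phi$. Then $\omega_\phi(\delta)\sim N\delta$, and $l\,\Gamma_{\omega_\phi}(\frac Llr)\sim\sqrt{lLNr}$. Theorem~\ref{gen} with $\psi:=\phi$ and $\eps:=a/\sqrt r$, where $a$ is a positive step function, gives
\[
\limsup_{r\to\infty}\frac{m_H(r)}{\sqrt r}\le\max_{|\zeta|=1}\frac12\int_I\Big|\zeta ha+\frac{\phi'}a\Big|\,dt.
\]
Truncate $\sqrt{|\phi'|/h}$ to the range $[\frac1n,n]$ and approximate by step functions $a$. By dominated convergence we can make both $ha$ and $|\phi'|/a$ arbitrarily close to $\sqrt{h|\phi'|}$ in $L^1$. With $P_\pm:=\int_I\sqrt{h\,(\phi')_\pm}$ it follows that the limit superior is at most
\[
\max_{|\zeta|=1}\frac{P_+|\zeta+1|+P_-|\zeta-1|}2\le\sqrt{P_+^2+P_-^2}\le P_++P_-\le\sqrt{lLN}.
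\]
Equality in the last two steps forces that $\phi'$ has constant sign, that $|\phi'|=N$, and that $h$ is constant. In every other case the limit superior in the theorem is less than $1$, and \eqref{new} follows.

Finally, let $\phi$ be affine and $h$ constant. Then $\omega_\phi$ is concave, and Proposition~\ref{unif} gives \eqref{new}. For $\psi=\phi$ and $\eps=1$ the matrix $B$ from the proof of Theorem~\ref{gen} is constant and has the eigenvalues $\pm\sqrt{\phi'(zh-\phi')}$. Taking $z=r\sgn\phi'$ gives $m_H(r)\ge l\sqrt{N(rh-N)}\sim\sqrt{lLNr}$.
\end{proof}

\section{Sharpness for a prescribed modulus of continuity}

As in \cite[Section~6]{PW} we now consider trace normed Hamiltonians. The set $\mathcal C_\omega:=\{\phi\colon I\to\R\mid\omega_\phi\le\omega\}$ is a complete metric space with the uniform distance.

\subsection{The extremal growth}

\begin{definition}
For a continuous $T$-periodic function $g\colon\R\to\R$ let
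\[
\gamma(g,z):=\lim_{n\to\infty}\frac1{nT}\log\|M_{H^g}([0,T],z)^n\|
\]
be the Floquet exponent of $q''=zg'q$. For a modulus $\omega$ set
\[
\Lambda_\omega(r):=\sup\{\gamma(g,z)\mid g\text{ periodic},\ \omega_g\le\omega,\ |z|\le r\}.
\]
\end{definition}

\begin{theorem}\label{exact}
Let $\omega$ be a non-Lipschitz modulus. Then every $\phi\in\mathcal C_\omega$ satisfies
\[
\limsup_{r\to\infty}\frac{m_{H_\phi}(r)}{l\,\Lambda_\omega(r)}\le1,
\]
and equality holds for all $\phi$ in a dense $G_\delta$-subset of $\mathcal C_\omega$.
\end{theorem}

\noindent
Before proving the theorem we estimate $\Lambda_\omega$.

\begin{proposition}\label{lam}
Let $\omega$ be a modulus.
\begin{enumerate}
\item If $\omega(t)\le2E+Nt$ for all $t$, then $\Lambda_\omega(r)\le\Re\sqrt{r^2E^2+irN}$.
\item $\frac17\Gamma_\omega\le\Lambda_\omega\le\Gamma_\omega$, and $\Lambda_\omega(\lambda r)\le\lambda\Lambda_\omega(r)$ for $\lambda\ge1$.
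\item Let $\omega$ be concave and regularly varying at $0$. If its index is $0$, then $\Lambda_\omega\sim\frac12\Gamma_\omega$. If its index is $1$, then $\Lambda_\omega\sim\frac1{\sqrt2}\Gamma_\omega$.
\item If $\omega(\delta)=\delta^\alpha$ with $0<\alpha<1$, then $\Lambda_\omega(r)=K_\alpha r^{1/(1+\alpha)}$, where
\[
\sup_{T>0}\frac1T\arsinh\frac{T^{1+\alpha}}{2\sqrt{1+2\alpha}}\le K_\alpha\le\Big(\tfrac12\sqrt{\alpha^\alpha(1-\alpha)^{1-\alpha}}\Big)^{\frac1{1+\alpha}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) we may assume $E,N>0$. Take $\psi$ from Lemma~\ref{korn}. By Remark~\ref{model}, $\gamma(g,z)$ is at most the quadratic mean of $\mu(z,g-\psi,\psi',\eps)$ over a period. Since $\psi'$ has mean zero, Lemma~\ref{mean} gives (i).

For lower bounds take a function $g$ on $[-\frac T2,\frac T2]$ and continue it by reflection at the endpoints. The continuation has period $2T$ and the same modulus of continuity. By \eqref{super}, $T\gamma(g,ir)$ is at least the smaller of the values of $u$ on the two half periods. Let $\delta:=1/\Gamma_\omega(r)$.

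For $T=\delta$ and $g(t)=\omega(\delta)t/(2\delta)$ we have $\omega_g\le\omega$ by \eqref{sub}. Lemma~\ref{low}(ii) gives $\delta\Lambda_\omega(r)\ge\arsinh\frac1{2\sqrt{12}}>\frac17$. The upper bound in (ii) follows from (i) and \eqref{sub}. The last assertion of (ii) follows from the scaling rule
\begin{equation}\label{scale}
\gamma\big(c\,g(\cdot/\lambda),\,z/(c\lambda)\big)=\gamma(g,z)/\lambda,\quad c,\lambda>0.
\end{equation}

Now let $\omega$ be concave. Then Korneichuk's function $g(t)=\frac12\sgn(t)\,\omega(2|t|)$ and the function $g(t)=\omega(T)t/T$ both satisfy $\omega_g\le\omega$ on $[-\frac T2,\frac T2]$. To the first we apply Lemma~\ref{low}(ii). For the second, the transfer matrices of $(p,q)$ over the half periods are $\exp\sm0{\pm\omega(T)}{irT}0$, and we apply Lemma~\ref{low}(i). The results are
\begin{equation}\label{two}
\sinh\big(T\Lambda_\omega(r)\big)\ge\frac r2\Big(T\!\int_0^T\!\omega^2\Big)^{\frac12},\quad
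\cosh\big(2T\Lambda_\omega(r)\big)\ge\Big|\cosh\sqrt{irT\omega(T)}\Big|^2.
\end{equation}

In (iii), \eqref{tang} shows that $\tau(\delta)$ tends to the index, and (i) gives the upper bounds. For the lower bounds use \eqref{two} with $T=s\delta$. For index $0$, the right side of the first inequality tends to $s/2$ as $r\to\infty$, and we let $s\to0$. For index $1$, the right side of the second tends to $|\cosh(e^{i\pi/4}s)|^2$, and we let $s\to\infty$.

In (iv), homogeneity follows from \eqref{scale} with $c=\lambda^\alpha$, and the lower bound from \eqref{two}. Denote the asserted upper bound by $C$. The tangent to $t^\alpha$ at $t=C^{-1}\sqrt{\alpha/(1-\alpha)}$ is $2E+Nt$ with $E^2=(1-\alpha)C^2$ and $N=2\sqrt\alpha\,C^2$. Thus $E^2+iN=C^2(1+i\sqrt\alpha)^2$, and (i) applies.
\end{proof}

\begin{remark}\label{opt}
Taking $T=2.8$ in (iv) gives $0.456<K_{1/2}\le\frac12$. By Theorem~\ref{exact} and (iii), the constant $1/\sqrt2$ in Proposition~\ref{rough} is attained, for example when $\omega(\delta)=\delta\log\frac1\delta$ near $0$. Theorem~\ref{exact} fails for $\omega(\delta)=\delta$, as (iii) and Theorem~\ref{best} show.
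\end{remark}

\noindent
For the proof of Theorem~\ref{exact} fix a non-Lipschitz modulus $\omega$. Given $r$, set $\delta:=1/\Gamma_\omega(r)$ and $\eps:=\omega(\delta)$. Then $r\delta\eps=1$, and $\eps$ and $\delta/\eps$ tend to $0$ as $r\to\infty$. For $\Delta=[s,t]$ we normalise the transfer matrices as
\begin{align*}
U_g(\Delta,z)&:=D_\eps\sm1{g(t)}01M_{H^g}(\Delta,z)\sm1{-g(s)}01D_\eps^{-1},\\
V_g(\Delta,z)&:=D_\eps e^{-g(t)J}M_{H_g}(\Delta,z)\,e^{g(s)J}D_\eps^{-1}.
\end{align*}
Both are multiplicative over adjacent intervals, have determinant $1$, and are expanding for $\Im z>0$.

\begin{lemma}\label{stab}
Fix $T,N>0$. Let $|\Delta|\le T\delta$, $|z|\le2r$, $\omega_g\le2\omega$, and let $\psi$ be $N$-Lipschitz. Then $\|U_g(\Delta,z)\|$ is bounded by a constant depending only on $T$. Moreover, uniformly in these data,
\[
U_{g+\psi}(\Delta,z)-U_g(\Delta,z)\to0,\quad V_{g+\psi}(\Delta,z)-U_g(\Delta,z)\to0\qquad(r\to\infty).
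\]
\end{lemma}

\begin{proof}
Set $x_0:=|\Delta|/\delta$ and $G(x):=(g(s+\delta x)-g(s))/\eps$. By \eqref{sub} we have $|G|\le2(1+T)$ on $[0,x_0]$. A change of variables gives
\begin{equation}\label{resc}
U_g(\Delta,z)=\sm1{G(x_0)}01M_{H^G}([0,x_0],z/r).
\end{equation}
The same formula holds for $V_g$, with the vector $(1,G)$ in $H^G$ replaced by $(\cos\eps G,\eps^{-1}\sin\eps G)$, and with the first factor replaced by $D_\eps e^{-\eps G(x_0)J}D_\eps^{-1}$. These replacements are uniformly small as $\eps\to0$. Adding $\psi$ changes $G$ by at most $NT\delta/\eps$. Gr\"onwall's lemma finishes the proof.
\end{proof}

\noindent
The next lemma is the main step. It transfers the growth produced by an arbitrary function to a function of small amplitude. It also converts a norm into the superadditive quantity $u$, so that this growth survives when further pieces are attached.

\begin{lemma}\label{trans}
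Let $\eta\in(0,\frac17]$, $\beta>0$, and let $\psi$ be Lipschitz on $I$. Then the following holds for all sufficiently large $r$. For each $g\colon\R\to\R$ with $\omega_g\le\omega$ there exist $f\colon I\to\R$ and $\zeta\in\C$ with
\[
\omega_f\le(1-\eta)\omega,\quad\|f\|_\infty\le\beta,\quad\Im\zeta>0,\quad|\zeta|\le(1+5\eta)r,
\]
such that both $u(U_f(I,\zeta))$ and $u(V_{f+\psi}(I,\zeta))$ are at least
\[
\max_{|z|\le r}\,\max\big\{\log\|U_g(I,z)\|,\log\|V_g(I,z)\|\big\}-3\eta\,l/\delta.
\]
\end{lemma}

\begin{proof}
Below, $C$ denotes absolute constants, and $c_\eta,C_\eta$ denote positive constants depending only on $\eta$. Let $T\ge3$ be an integer, which will be chosen depending only on $\eta$.

Cut $I$ into $n:=\lfloor l/(T\delta)\rfloor$ \emph{blocks} $B_j$ of length $T\delta$ and a remainder. Cut each block into two \emph{end pieces} of length $\delta$ and a \emph{core} $\Delta_j$. The function
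\[
P(z):=\sum_{j=1}^n\log\|U_g(\Delta_j,z)\|
\]
is subharmonic, and $P(\bar z)=P(z)$. Lemma~\ref{stab}, applied to intervals of length $\delta$, shows that $0\le P\le Cl/\delta$ for $|z|\le2r$. Applying it also to the cores, we get for large $r$
\begin{equation}\label{s1}
\log\|U_g(I,z)\|,\ \log\|V_g(I,z)\|\le P(z)+C(n+T),\quad|z|\le r.
\end{equation}

First we move $z$ away from the real axis. Estimate $P$ on $|z|\le r$ by its Poisson integral over the circle of radius $(1+\eta)r$. The arcs where $|\Im z|<cr$ have harmonic measure at most $Cc/\eta$. Hence there is $z_1$ with
\begin{equation}\label{s2}
|z_1|=(1+\eta)r,\quad\Im z_1\ge c_\eta r,\quad P(z_1)\ge\max_{|z|\le r}P(z)-\eta l/\delta.
\end{equation}

Next we modify $g$. By Lemma~\ref{split} we can write $g=\psi_1+f_1$ with $\|f_1\|_\infty\le\beta/2$ and $\omega_{f_1}\le(1+\eta)\omega$, where the Lipschitz constant of $\psi_1$ is bounded independently of $g$ and $r$. On an end piece consider the symmetric tent function with height $\eta\eps/4$ which vanishes at the endpoints. Its standard deviation is $\eta\eps/(4\sqrt{12})$. By the triangle inequality, either $f_1$ or the sum of $f_1$ and the tent has standard deviation at least $\eta\eps/30$ on this piece. Adding tents where necessary, we obtain a function $f_2$ with this property on all end pieces. By \eqref{sub} the sum of the tents has modulus of continuity at most $\eta\omega$. Thus $\omega_{f_2}\le(1+2\eta)\omega$, and $\|f_2\|_\infty\le\beta$ for large $r$.

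Let $\Delta$ be an end piece and $A:=U_{f_2}(\Delta,z_1)$. Let $G$ be the rescaled function from \eqref{resc}, let $y$ be the solution of the rescaled system with $y(0)=v$, and set $F:=y_1+Gy_2$. The differential equation gives $\|y-v\|\le C\|F\|_{L^2(0,1)}$ on $[0,1]$, and hence $\|v_1+Gv_2\|_{L^2}\le C\|F\|_{L^2}$. The Gram matrix of $1$ and $G$ has trace at most $C$ and determinant at least $(\eta/30)^2$. By \eqref{green},
\[
[Av]-[v]=2\Im(z_1/r)\,\|F\|_{L^2}^2\ge c_\eta\|v\|^2.
\]
On the cores we have $f_2=g-\psi_1$. Therefore Lemmas~\ref{low}(iii) and~\ref{stab} give, for large $r$,
\begin{equation}\label{s3}
u(U_{f_2}(B_j,z_1))\ge\log\|U_g(\Delta_j,z_1)\|-C_\eta.
\end{equation}

Finally set $\lambda:=\frac{1-\eta}{1+2\eta}$, $f:=\lambda f_2$, and $\zeta:=z_1/\lambda$. These satisfy the stated bounds. The matrices $U_f(B_j,\zeta)$ and $U_{f_2}(B_j,z_1)$ are conjugate by means of $D_\lambda$, so they have the same value of $u$. By Lemmas~\ref{stab} and~\ref{low}(i), this value differs from $u(V_{f+\psi}(B_j,\zeta))$ by at most $1$ when $r$ is large. Summing \eqref{s3} and using \eqref{super}, we see that both quantities in the assertion are at least $P(z_1)-C_\eta n$. Choose $T$ with $(C+C_\eta)/T\le\eta$, and then $r$ so large that also $CT\le\eta l/\delta$. The assertion follows from \eqref{s1} and \eqref{s2}.
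\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $\phi\in\mathcal C_\omega$, and let $g$ be its continuation to $\R$ by constants. Apply Lemma~\ref{trans} with $\psi=0$ and $\beta=\frac12\omega(\eta l)$. Repeat $f$ with period $(1+\eta)l$. By the choice of $\beta$, we have $|f(t)-f(s)|\le\omega(|t-s|)$ on the union of the translates of $I$. McShane's formula $\tilde f(t):=\inf_s(f(s)+\omega(|t-s|))$, with $s$ running through this union, gives a periodic extension with $\omega_{\tilde f}\le\omega$. By \eqref{super},
\[
(1+\eta)\,l\,\Lambda_\omega((1+5\eta)r)\ge u(U_f(I,\zeta))\ge m_{H_\phi}(r)-\log\tfrac1\eps-3\eta l/\delta.
\]
Since $\log\frac1\eps={\rm o}(\frac1\delta)$, Proposition~\ref{lam}(ii) shows that the limit superior is at most $(1+\eta)(1+5\eta)+21\eta$. Let $\eta\to0$.

For the second assertion consider the open sets
\[
\mathcal O_k:=\big\{\phi\in\mathcal C_\omega\mid m_{H_\phi}(r)>(1-\tfrac1k)\,l\,\Lambda_\omega(r)\text{ for some }r>k\big\}.
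\]
By Baire's theorem it suffices to show that each of them is dense. Taking moving averages and multiplying by constants less than $1$, we see that the Lipschitz functions $\psi$ with $\omega_\psi\le(1-\eta)\omega$ for some $\eta>0$ are dense in $\mathcal C_\omega$. Fix such a $\psi$ and an arbitrarily small $\eta$ with this property.

Since $\omega$ is non-Lipschitz, there is $d>0$ with $\omega_\psi\le\eta\omega$ on $[0,d]$. Let $0<\beta\le\frac12\eta\omega(d)$. Treating distances below and above $d$ separately, we see that $\psi+f\in\mathcal C_\omega$ whenever $\omega_f\le(1-\eta)\omega$ and $\|f\|_\infty\le\beta$.

For large $r$ choose a periodic $g$ with $\omega_g\le\omega$ and a point $|z|\le r$ such that $\gamma(g,z)>(1-\eta)\Lambda_\omega(r)$. We have $\gamma(g,z)=\lim_{j\to\infty}\frac1{jl}\log\|U_g([0,jl],z)\|$. By submultiplicativity we may translate $g$ so that $\log\|U_g(I,z)\|\ge(1-\eta)\,l\,\Lambda_\omega(r)$. Take $f$ from Lemma~\ref{trans}, and set $\phi:=\psi+f$ and $r':=(1+5\eta)r$. Then
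\[
m_{H_\phi}(r')\ge u(V_\phi(I,\zeta))\ge(1-22\eta)\,l\,\Lambda_\omega(r)\ge\frac{1-22\eta}{1+5\eta}\,l\,\Lambda_\omega(r').
\]
For small $\eta$ this shows $\phi\in\mathcal O_k$, while $\|\phi-\psi\|_\infty\le\beta$.
\end{proof}

\subsection{A lower bound for all large radii}

Equality in Theorem~\ref{exact} concerns a sequence of radii. At the cost of an absolute constant, one angle serves all large radii.

\begin{theorem}\label{nogap}
There is an absolute constant $c>0$ with the following property. For every modulus $\omega$ there exists $\phi\in\mathcal C_\omega$ such that, for all sufficiently large $r$,
\[
c\,l\,\Gamma_\omega(r)\le\log\|W_{H_\phi}(ir)\|\le m_{H_\phi}(r)\le l\,\Gamma_\omega(r)+{\rm O}(\log r).
\]
\end{theorem}

\begin{proof}
The upper bound holds by Theorem~\ref{best}. For the lower bound we may assume that $\omega$ is concave, since $\omega^*/2\le\omega$ and $\Gamma_{\omega^*/2}(r)\ge\Gamma_\omega(r/2)\ge\frac12\Gamma_\omega(r)$. Take $\delta_k$ and $e_k$ from Lemma~\ref{osk}. The integers $n_k:=\lceil l/\delta_k\rceil\le2l/\delta_k$ are distinct. Set
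\[
\phi(t):=\frac1{16\pi}\sum_k\omega(\delta_k)\cos\frac{2\pi n_kt}l,\quad t\in\R.
\]
Then $\omega_\phi\le\frac14\sum_ke_k\le\omega$. Let $\delta:=1/\Gamma_\omega(r)$, with $r$ so large that $\delta\le l$ and $\omega(\delta)\le1$. Consider
\[
d(t):=\det\int_t^{t+\delta}H_\phi=\iint_{t<s<s'<t+\delta}\sin^2\big(\phi(s')-\phi(s)\big)\,ds\,ds'.
\]
Parseval's identity gives, with absolute constants,
\begin{align*}
\int_0^ld(t)\,dt&\gtrsim l\sum_k\omega(\delta_k)^2\int_0^\delta(\delta-x)\sin^2\frac{\pi n_kx}l\,dx\\
&\gtrsim l\delta^2\sum_ke_k(\delta)^2\gtrsim l\delta^2\omega(\delta)^2=\frac l{r^2}.
\end{align*}
Moreover $r^2d\le\frac12$, and hence $\arsinh(r\sqrt d)\ge r^2d$. Apply \eqref{super} and Lemma~\ref{low}(ii) to those intervals of the grid $x+\delta\mathbb Z$ which lie in $I$, and average over $x\in[0,\delta)$. We obtain
\[
\log\|W_{H_\phi}(ir)\|\ge\frac{r^2}\delta\int_0^{l-\delta}d(t)\,dt\ge\frac{r^2}\delta\int_0^ld(t)\,dt-\frac12\gtrsim\frac l\delta
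\]
for large $r$.
\end{proof}

\noindent
The following consequence contains \cite[Theorem~6.1]{PW}.

\begin{corollary}
Let $F\colon(0,\infty)\to(0,\infty)$ be such that $F(r)/\sqrt r$ is nondecreasing and $F(r)/r$ is nonincreasing with limit $0$. Then there is a continuous $\phi$ with $m_{H_\phi}(r)\asymp\Gamma_{\omega_\phi}(r)\asymp F(r)$ for large $r$.
\end{corollary}

\begin{proof}
$F$ is an increasing bijection of $(0,\infty)$. Define $\omega$ by $\omega(1/F(r)):=F(r)/r$. Then $\omega$ is nondecreasing and $\omega(\delta)/\delta$ is nonincreasing, so $\omega$ is a modulus. We have $\Gamma_\omega=F$. Apply Theorems~\ref{nogap} and~\ref{best}.
\end{proof}

\section{The number of eigenvalues}

For the counting function, the extremal problem over all angles and traces has an explicit asymptotic solution. It is a counterpart of Krein's sharp lower bounds for the eigenvalues of a string with given length and mass \cite{Kr}.

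\begin{theorem}\label{eig}
Let $\omega$ be a concave modulus. Every $H=h\,\xi_\phi\xi_\phi^T$ with $\omega_\phi\le\omega$ and $\int_Ih=L$ satisfies
\[
n_H(r)\le l\,\Gamma_\omega\Big(\frac L{2l}r\Big)+6+\omega(l),\quad r>0.
\]
The supremum of $n_H(r)$ over all such $H$ is asymptotically equal to $l\,\Gamma_\omega(\frac L{2l}r)$ for $r\to\infty$.
\end{theorem}

\begin{proof}
For real $x$ let $\theta$ be the Pr\"ufer angle, given by $\theta'=xh\cos^2(\theta-\phi)$ and $\theta(0)=\frac\pi2$. The value $\theta(l)$ is nondecreasing in $x$, and $w_{22}(x)=0$ if and only if $\theta(l)\in\pi\mathbb Z$. Let $n_+$ and $n_-$ be the numbers of zeroes in $(0,r]$ and $[-r,0)$, respectively. Set $k_\pm:=\max\{0,n_\pm-2-\lceil\omega(l)/\pi\rceil\}$ and $k:=k_++k_-$. Then $n_H(r)\le k+6+\omega(l)$, and we may assume $k\ge1$.

Suppose that $k_+\ge1$, and take $x=r$. Then $\theta$ increases on $I$ by at least $(n_+-\frac12)\pi\ge k_+\pi$, and $\vartheta:=\theta-\phi$ increases by at least $(k_++1)\pi$. Hence there are $k_+$ nonoverlapping intervals $\Delta_j$ on which $\vartheta$ passes from one multiple of $\pi$ to the next. Let $d_j:=\max\{\phi(s)-\phi(t)\mid s\le t\text{ in }\Delta_j\}$ be the largest fall of $\phi$ on $\Delta_j$.

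For $\beta\in(0,\frac\pi2)$ there is a subinterval of $\Delta_j$ on which $\vartheta$ passes, modulo $\pi$, from $\beta$ to $\pi-\beta$ and stays between these values. There $\tan^2\vartheta\ge\tan^2\beta$, and $\theta$ increases by at least $\pi-2\beta-d_j$. Since $\theta'\ge0$, and $\theta'=0$ where $\cos\vartheta=0$, Fubini's theorem gives
\[
\int_{\Delta_j}rh\sin^2\vartheta\,dt\ge\int_{\Delta_j}\tan^2\vartheta\,d\theta\ge\int_0^{\pi/2}(\pi-2\beta-d_j)_+\,d(\tan^2\beta).
\]
In particular $d_j>0$. For $d_j<\pi$ the right side equals $2\cot\frac{d_j}2+d_j-\pi$. This is at least $\frac4{d_j}-\pi$, because $\cot s\ge\frac1s-\frac s2$ on $(0,\frac\pi2]$. For $d_j\ge\pi$ the same lower bound is trivial. Integrating $rh=\theta'+rh\sin^2\vartheta$ over $I$, we obtain $rL\ge\sum_j4/d_j$.

The same argument for $x=-r$ yields $k_-$ nonoverlapping intervals, with rises of $\phi$ in place of falls. Summing over both families,
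\[
2rL\ge\sum_{j=1}^k\frac4{d_j}\ge\frac{4k^2}{\sum_jd_j}.
\]
Let $2E+Nt$ be a supporting line of $\omega$ at $l/k$, and take $\psi$ from Lemma~\ref{korn}. A fall on $\Delta_j$ is at most $2E+\int_{\Delta_j}(\psi')_-$, and a rise is at most $2E+\int_{\Delta_j}(\psi')_+$. So, although the two families may overlap each other,
\[
\sum_jd_j\le2Ek+Nl=k\,\omega(l/k).
\]
Thus $\frac{Lr}{2l}\cdot\frac lk\,\omega(\frac lk)\ge1$, which means that $k\le l\,\Gamma_\omega(\frac L{2l}r)$.

To prove sharpness, let $n$ be even and so large that $d:=\omega(l/n)<\frac\pi2$. Let $\phi$ be piecewise linear and take the values $0$ and $d$ alternately at the points $jl/n$. By concavity, $\omega_\phi\le\omega$. Let $h$ concentrate the mass $L/n$ at each of the first $n$ of these points. After reparameterisation to trace $1$, the Hamiltonians converge in $L^1$. Hence $M_H(I,x)\to P(x)^{n/2}$, where
\[
P(x)=\exp\big(x\tfrac LnJ\xi_d\xi_d^T\big)\exp\big(x\tfrac LnJ\xi_0\xi_0^T\big),\qquad\tr P(x)=2-\big(x\tfrac Ln\sin d\big)^2.
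\]
At the points $x_j:=\frac{2n}{L\sin d}\sin\frac{j\pi}n$, $|j|<\frac n2$, the matrix $P(x_j)^{n/2}$ is $(-1)^j$ times the identity. For sufficiently concentrated $h$, the function $w_{22}$ therefore has at least $n-2$ sign changes in $|x|\le\frac{2n}{L\sin d}$.

Given $\eta\in(0,1)$, let $n$ be the largest even integer not exceeding $(1-\eta)\,l\,\Gamma_\omega(\frac L{2l}r)$. Then $\frac{2n}{Ld}\le(1-\eta)r$, and $d\to0$ for $r\to\infty$. So for large $r$ there is an admissible $H$ with $n_H(r)\ge n-2$. Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
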